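\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ie{{\it i.e.}}
\def\eg{{\it e.g.}}
\def\A{{\cal A}}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\Tr{{\rm Tr}\,}
\def\had{{\rm had}}
\def\vis{{\rm vis}}

\begin{document}

\title{Kaluza-Klein Physics at\\ Unpolarized Muon Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a muon collider can separate the Kaluza-Klein excitations of
the electroweak gauge bosons from an arbitrary $Z'$ without any spin
information and without reaching the resonance. At Born level no $Z'$,
whatever its mass, width and flavor-diagonal couplings, can reduce the
$e^+e^-$ rate below $10\%$ of its Standard Model value or the hadronic rate
below $26\%$. These bounds are sharp. With the fermions on a common wall,
the Kaluza-Klein towers drive both rates to zero at or near half the first
excitation mass. Further event counts bound that mass from above and
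establish a second pair of states without producing it. On the peak, the
known polarized test for a double resonance is expressed in terms of
unpolarized observables.
\end{abstract}

\section*{Introduction}

When the gauge fields of the Standard Model (SM) propagate in extra
dimensions and the fermions are confined to a wall, the photon and $Z$
acquire nearly degenerate towers of Kaluza-Klein (KK) states~\cite{old}. For
one dimension compactified on $S^1/Z_2$ the masses are $M_n=nM_1$ and the
couplings are $\sqrt2$ times those of the SM. The first level appears as a
single peak. How could one show that it is not a $Z'$?

Rizzo~\cite{rizzo,kktest} answered this question for a muon collider running
on the resonance with polarized beams. For a single state the asymmetries
satisfy $A_{FB}=A_{LR}A_{FB}^{pol}$, while for the $\gamma^{(1)}/Z^{(1)}$
pair they do not. He also found that polarized data below the peak give a
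poor fit to a lepton-universal $Z'$ of known mass. Later work has used top
quark asymmetries~\cite{amm}, included the off-diagonal widths of nearby
states~\cite{cdd,amm}, and counted degenerate resonances by the rank of a
matrix of rates~\cite{gsz}. Recent muon collider studies replace beam
polarization by final state spin analysis and discriminate among lists of
benchmark $Z'$ models~\cite{kor,bhatt}.

The destructive interference dip below the first KK peak is also well
known~\cite{old,lhclc,bella,multi}. It has been compared with the dips of
particular $Z'$ models~\cite{bella,accom}. The broadest comparison we know
of, Ref.~\cite{lhclc}, fits Drell-Yan spectra by scanning the five couplings
of a generation-independent, isosinglet $Z'$ of known mass. We have not found
a bound that applies to every $Z'$, and without one a dip is only suggestive.

We derive that bound here, and use it to remove both conditions of the test
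of Ref.~\cite{rizzo}, \ie, polarization and running on the peak. We then
show that event counts can reveal the higher KK levels, to which the on-peak
asymmetries are blind. As in Ref.~\cite{rizzo} we use Born amplitudes with
finite widths. We assume that the new states are exchanged in the
$s$-channel, and neglect $M_Z^2/s$ and all fermion masses. Numbers are quoted
for $\sin^2\theta_W=1/4$, which is close to the running value at several TeV.

\section*{$Z'$ Exchange with Unpolarized Beams}

Consider $\mu^+\mu^-\to f\bar f$ with $f\neq\mu$. Let $i=L,R$ be the muon
chirality, and let $f$ run over the chiralities, colors and flavors of a
chosen final state $X$. For vector boson exchange
\begin{equation}
\frac{d\sigma_X}{d\cos\theta}=\frac{1}{128\pi s}\sum_{f,i}|\A_{fi}|^2
(1\pm\cos\theta)^2\,,\qquad \sigma_X=\frac{\|\A\|^2}{48\pi s}\,,
\end{equation}
where the upper sign applies for equal chiralities and
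$\|\A\|^2=\sum|\A_{fi}|^2$. We write $\A=C+D$, where $D$ is due to the new
states and
\begin{equation}
C_{fi}=g^2T_3^fT_3^i+g'^2Y^fY^i
\end{equation}
is the SM amplitude. With $g^2=3g'^2$, and rows and columns ordered as $L,R$,
\begin{equation}
C_e=\frac{g'^2}{2}\begin{pmatrix}2&1\\1&2\end{pmatrix},\quad
C_u=-\frac{g'^2}{6}\begin{pmatrix}5&1\\2&4\end{pmatrix},\quad
C_d=\frac{g'^2}{6}\begin{pmatrix}4&-1\\1&2\end{pmatrix}.
\label{cmat}
\end{equation}
Our basic observable is the ratio
\begin{equation}
r_X(s)=\frac{\sigma_X}{\sigma_X^{SM}}=\frac{\|\A\|^2}{\|C\|^2}\,,
\end{equation}
which is unchanged by angular cuts symmetric in $\cos\theta$.

The matrix $C$ has rank two because the SM has two neutral electroweak gauge
bosons. A single $Z'$ gives $D_{fi}=p(s)z_fz_i^*$, which has rank one for any
propagator $p$ and any complex couplings $z$. There is therefore a unit
vector $w$ in the two-dimensional space of muon chiralities with $Dw=0$.
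This superposition does not couple to the $Z'$, and an unpolarized beam
contains it with the same weight as any other. If
$\lambda_-\leq\lambda_+$ are the eigenvalues of $K=C^TC$, then
$\|\A\|^2\geq|\A w|^2=|Cw|^2\geq\lambda_-$. Thus at every energy
\begin{equation}
r_X\ \geq\ F_X\equiv\frac{\lambda_-}{\lambda_-+\lambda_+}
\qquad\mbox{for any single $Z'$.}
\label{floor}
\end{equation}
Mathematically this is the Eckart-Young bound on low rank
approximation~\cite{ey}. It assumes neither lepton universality nor any
knowledge of the mass or decay modes. It survives self-energy mixing with
the $\gamma$ and $Z$, since block inversion of the propagator matrix gives
the $\gamma/Z$ block plus one factorized term.

The floor $F_X$ is given in Table~1. It cannot be raised, since equality
holds for the rank one matrix $D=-Cw_+w_+^T$, where $w_+$ is the unit
eigenvector of $K$ with eigenvalue $\lambda_+$. For electrons this is just a
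$Z'$ with vector couplings, \eg, to $B-L$, at the energy where
$z^2s/(M^2-s)=3g'^2/4$.

\begin{table}[htbp]
\caption{The matrix $K$ in units of $g'^4$, the resulting floor for a single
$Z'$, and the range of $x=\sqrt s/M_1<1$ in which the $S^1/Z_2$ towers lie
below it. The ranges solve $(\pi x\cot\pi x)^2<F_X$ and are rounded inward.}
\begin{center}
\begin{tabular}{lccc}
\hline\hline
$X$ & $(K_{LL},K_{LR},K_{RR})$ & $F_X$ & $x$\\
\hline
$e$ or $\tau$ & $(5,4,5)/4$ & $1/10$ & 0.43--0.55\\
$u$-type & $(29,13,17)/36$ & $(23-\sqrt{205})/46\simeq0.189$ & 0.40--0.57\\
$d$-type & $(17,-2,5)/36$ & $(11-\sqrt{40})/22\simeq0.213$ & 0.39--0.57\\
all hadrons & $(46,11,22)/4$ & $(34-\sqrt{265})/68\simeq0.261$ & 0.37--0.58\\
\hline
\end{tabular}
\end{center}
\end{table}

For a general mixing angle $F=(1-\sqrt{1-\Delta^2})/2$ with
$\Delta=2\sqrt{\det K}/\Tr K$. Writing $t=\tan^2\theta_W$ we find
\begin{equation}
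\Delta_e=\frac{8t}{1+2t+25t^2}\,,\qquad
\Delta_\had=\frac{12\sqrt{11}\,t}{9+55t^2}\,.
\end{equation}
As $\sin^2\theta_W$ runs from 0.23 to 0.26, $F_e$ moves only from 0.109 to
0.095 and $F_\had$ from 0.24 to 0.27.

Since Eq.~(\ref{floor}) is linear in the cross section it has several
immediate extensions. ($i$) It holds after averaging over any luminosity
spectrum, provided the SM rate is averaged in the same way. Beam energy
spread and collinear photon radiation therefore cannot fake a violation.
($ii$) Unsubtracted backgrounds only raise the measured rate. The same is
true, in the total cross section, of any number of $s$-channel spin-0 or
spin-2 states, since these populate other partial waves. ($iii$) The leading
order Drell-Yan spectrum is a positive combination of the $u$- and $d$-type
cross sections. A single $Z'$ thus leaves more than $18\%$ of the SM rate in
every high mass dilepton bin, for any parton densities and any charge-blind
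cuts.

\section*{SM KK States Below the First Resonance}

Let us now turn to the KK case, with the muon and the final state fermions on
the same wall. We take $W_3$ and $B$ to have the same bulk spectrum and wave
functions, and set $\kappa_n=g_n^2/g_0^2$. Without widths,
\begin{equation}
\A=\rho(s)\,C\,,\qquad \rho(s)=1+\sum_{n\geq1}\frac{\kappa_ns}{s-M_n^2}\,.
\end{equation}
For $S^1/Z_2$ this is the familiar $\rho=\pi x\cot\pi x$, with
$x=\sqrt s/M_1$. {\it All} of the helicity amplitudes vanish at
$x=1/2,\,3/2,\dots$, and Eq.~(\ref{floor}) is violated throughout the ranges
in Table~1.

Such a zero exists for any compactification. In more than one extra dimension
we suppose that the sum has been regulated by truncation or by damping the
couplings, as in Ref.~\cite{rizzo}. Each term in the sum decreases with $s$,
so $\rho$ falls from 1 at $s=0$ to $-\infty$ at $M_1^2$. It has exactly one
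zero $s_0$ in this range, and keeping only the first term shows that
$s_0\leq M_1^2/(1+\kappa_1)$. In the same way there is one zero between each
pair of adjacent levels.

Can the widths fill in the dip? Consider first interactions on our wall. All
KK modes enter these through the value of the field on the wall, as in the
treatment of brane kinetic terms in Ref.~\cite{ctw}. Let $s\Pi(s)$ be the
$2\times2$ wall self-energy in the $(W_3,B)$ basis and let
$Q_f=(gT_3^f,g'Y^f)$. The Dyson series $\rho-\rho\Pi\rho+\dots$ then gives
\begin{equation}
\A_{fi}=Q_f\,\rho\,(1+\rho\Pi)^{-1}Q_i^T\,.
\label{dyson}
\end{equation}
This vanishes wherever $\rho$ does, for any finite $\Pi$. Decays to SM or
exotic matter on our wall, kinetic terms on it, and a wall Higgs vev can
shift, split and broaden the peaks, but they leave the zeros untouched. Note
that this relies on the widths connecting different KK levels, which are lost
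if one adds independent Breit-Wigner terms.

For other decays we can bound the effect at the first zero. Gauge invariance
keeps the $W_3$ and $B$ towers from mixing, so
$\A=\rho_WC_W+\rho_BC_B$, where $C_W$ and $C_B$ are the two terms of $C$ and
\begin{equation}
\rho_a=1+s\,u^T(s-\M^2+i\Sigma_a)^{-1}u\,,\qquad u_n=\sqrt{\kappa_n}\,.
\end{equation}
Here $\M={\rm diag}(M_n)$ and $\Sigma_a$ is any Hermitian width matrix. Let
$\gamma$ bound the operator norm of $\M^{-1}\Sigma_a\M^{-1}$ at $s_0$; for
diagonal widths it is the largest $\Gamma_n/M_n$. Put $H=\M^2-s_0>0$. The
condition $\rho(s_0)=0$ says that $v=\sqrt{s_0}\,H^{-1/2}u$ is a unit vector.
With $L=H^{-1/2}\Sigma_aH^{-1/2}$ we then have
\begin{equation}
\rho_a(s_0)=1-v^T(1-iL)^{-1}v=-v^T\frac{iL}{1-iL}\,v\,.
\end{equation}
The eigenvalues of $L$ are at most $\eta=\gamma/(1-s_0/M_1^2)$ in magnitude,
so $|\rho_a|^2\leq\eta^2/(1+\eta^2)$. The overlap $\Tr C_W^TC_B$ is positive
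for electrons and zero for hadrons, so in both cases
$r\leq\max_a|\rho_a|^2$. For $S^1/Z_2$ we obtain
\begin{equation}
r_{e,\had}(s_0)\leq\frac{16\gamma^2}{9+16\gamma^2}\,.
\label{width}
\end{equation}
This lies below the floor for all $\gamma<1/4$ in the electron channel and
all $\gamma\leq0.44$ in the hadronic one. For comparison, decays to SM
fermions give $\Gamma/M=g^2/2\pi\simeq0.064$ for $W_3^{(1)}$ and
$5g'^2/6\pi\simeq0.036$ for $B^{(1)}$. If the quarks sit at the opposite
fixed point~\cite{as} the hadronic zero is lost, but Eq.~(\ref{width}) still
applies to electrons.

A deep dip does more than exclude a $Z'$. Since
$\|D+C\|=\sqrt r\,\|C\|$, every helicity amplitude of the new exchange must
lie within $\sqrt r\,\|C\|$ of minus the SM amplitude. A null count thus
shows that the new states together copy the $\gamma$ and $Z$ couplings, in
both magnitude and sign.

To be specific, take $\sqrt s=10$ TeV and $g'^2=0.134$, so that
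$\sigma_e^{SM}=1.16$ fb and $\sigma_\had^{SM}=7.9$ fb. With $1$ ab$^{-1}$ and
perfect efficiency, any $Z'$ predicts at least 116 electron pairs and about
2000 quark pairs, while KK towers with $M_1=20$ TeV predict none. The
hadronic rate is below its floor for $M_1$ between 17.3 and 27 TeV. Lighter
towers can be tested by lowering the energy or by using radiative returns.

We have not computed the electroweak loop corrections, which an experimental
analysis would need, but it is easy to see how large they can be allowed to
become. Corrections that multiply the individual helicity cross sections by
factors between $c_-$ and $c_+$ preserve the zero and lower the floor by at
most a factor $c_-/c_+$. An additional amplitude of norm $\delta\|C\|$
changes $\sqrt r$ by at most $\delta$. The two hypotheses remain separated if
$\delta<\sqrt F/2$ in each, \ie, about $16\%$ for electrons and $25\%$ for
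hadrons.

Could unpolarized rates do as well for much heavier towers? For $x\ll1$ we
have $D\simeq-\xi C$ with $\xi=\pi^2x^2/3$. Compare this with an isosinglet
$Z'$ having $D_{fi}=-\xi g'^2z_fz_i$ and
\begin{equation}
z_{\ell_L},\,z_{e_R},\,z_{q_L},\,z_{u_R},\,z_{d_R}
=0.366,\ 1.366,\ 0.0733,\ -1.275,\ 1.184\,.
\end{equation}
To first order in $\xi$ the shifts in the coefficients of
$(1\pm\cos\theta)^2$ are proportional to $\sum C_{fi}D_{fi}$, summed over
equal or opposite chiralities. For $e$, $u$ and $d$, in units of $-\xi g'^4$,
the towers give $(2,\frac12)$, $(\frac{41}{36},\frac5{36})$ and
$(\frac{20}{36},\frac2{36})$. The $Z'$ gives $(2,\frac12)$, $(1.139,0.139)$
and $(0.557,0.0556)$, which agree to $0.3\%$. Far below the dip, then,
unpolarized rates and angular distributions are nearly blind to the
difference, and spin measurements like those of Refs.~\cite{rizzo,kor} remain
the better tool.

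\section*{Higher KK Levels at Muon Colliders}

A four-dimensional model with one heavy copy each of $W_3$ and $B$ also has a
zero, and it reproduces the on-peak asymmetries of Ref.~\cite{rizzo} as well.
To exclude it we need evidence for further levels. We now allow any number of
new vector bosons with $e$-$\mu$ universal couplings, collected in a matrix
$G$ with two rows. The amplitude for $\mu^+\mu^-\to e^+e^-$ is taken to be
\begin{equation}
\A(s)=C+s\,GX^{-1}G^\dagger\,,\qquad X=s-\M^2+i\Sigma\,,
\label{gen}
\end{equation}
with $\Sigma$ an arbitrary Hermitian width matrix for the new
states~\cite{cdd}. Their absorptive mixing with the $\gamma$ and $Z$, a
one-loop correction to $G$, is neglected. From Eq.~(\ref{cmat}), $C=C_e$ is
positive definite with smallest eigenvalue $\sqrt{F_e}\,\|C\|$.

First let us stay below all of the masses and neglect the widths. Then
$\A=C-\sum_n\chi_nB_n$, where $\chi_n=s/(M_n^2-s)$ and the matrices $B_n$ are
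positive semidefinite. For two energies $s_a<s_b$ the ratio
\begin{equation}
k(M_n)=\frac{\chi_n(s_b)}{\chi_n(s_a)}
=\frac{s_b}{s_a}\,\frac{M_n^2-s_a}{M_n^2-s_b}
\end{equation}
exceeds unity and decreases with $M_n$. If $M$ is the lightest mass and
$k=k(M)$, we therefore have the matrix inequalities
\begin{equation}
0\leq\A_a-\A_b\leq(k-1)(C-\A_a)\,.
\end{equation}
Now $0\leq U\leq V$ implies $\|U\|\leq\|V\|$, because
$\Tr(V-U)(V+U)\geq0$. The triangle inequality then gives
$\sqrt{r_b}\leq\sqrt{r_a}+(k-1)(1+\sqrt{r_a})$, \ie,
$k\geq q\equiv(1+\sqrt{r_b})/(1+\sqrt{r_a})$. Whenever $q>s_b/s_a$ this is an
{\it upper} bound on the lightest mass:
\begin{equation}
M^2\leq s_b\,\frac{q-1}{q-s_b/s_a}\,.
\label{mass}
\end{equation}
At $x=1/2$ and $3/4$ the towers give $r_a=0$ and $\sqrt{r_b}=3\pi/4$. These
two counts imply $M<1.10\,M_1$, with no KK hypothesis used in the inference.

Suppose next that the mass of the first peak is known, \eg, from a hadron
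collider, as was assumed in Ref.~\cite{rizzo}. If all of the new states have
this mass, then $\A_b=k\A_a-(k-1)C$ whatever their number and couplings, and
so
\begin{equation}
1+\sqrt{r_b}\geq k\,(1-\sqrt{r_a})\,.
\label{onelevel}
\end{equation}
For the same two energies $k=27/7=3.86$, while the towers give 3.36 on the
left. Eq.~(\ref{onelevel}) fails as soon as $r_a<0.016$ is established. Every
model with a single mass level is then excluded by data taken below that
level.

We can also count the states, now keeping the widths. The Hermitian part of
$X^{-1}$ is $X^{-1}(s-\M^2)(X^\dagger)^{-1}$. For a unit vector $w$ it follows
that
\begin{equation}
{\rm Re}\,w^\dagger\A w=w^\dagger Cw+s\,y^\dagger(s-\M^2)y\,,\qquad
y=(X^\dagger)^{-1}G^\dagger w\,.
\end{equation}
Suppose that at most one state is heavier than $\sqrt s$. Requiring $y$ to
have no component along that state is one linear condition on the
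two-component vector $w$, so it can always be met. The last term is then
non-negative and $\|\A\|\geq w^\dagger Cw\geq\sqrt{F_e}\,\|C\|$. We conclude
that
\begin{equation}
r_e(s)<F_e\quad\Longrightarrow\quad
\mbox{at least two states are heavier than $\sqrt s$,}
\label{above}
\end{equation}
no matter how many lighter ones there are. By Eq.~(\ref{dyson}) the
$S^1/Z_2$ towers vanish again at $x=3/2$, and they lie below the floor for
$1.48\leq x\leq1.52$. A collider that cannot produce the second KK level can
thus show that at least two more vector bosons lie beyond its reach.

The same argument locates states between two energies $s_1<s_2$. Take
$\Sigma$ to be energy independent, with operator norm $\omega$. Since
$X_2-X_1=s_2-s_1$, Eq.~(\ref{gen}) gives
\begin{equation}
\frac{s_2\A_1-s_1\A_2}{s_2-s_1}=C+s_1s_2\,G(X_1X_2)^{-1}G^\dagger\,.
\end{equation}
The Hermitian part of $X_1X_2$ is $(\M^2-s_1)(\M^2-s_2)-\Sigma^2$. This is
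non-negative on the span of the states whose squared masses lie outside
$I=(s_1-\omega,\,s_2+\omega)$. If at most one state lies inside $I$ we choose
$w$ as before, with $X_1X_2$ in place of $X$, and find that the left-hand side
has norm at least $\sqrt{F_e}\,\|C\|$. Hence
\begin{equation}
s_2\sqrt{r_1}+s_1\sqrt{r_2}<(s_2-s_1)\sqrt{F_e}
\quad\Longrightarrow\quad\mbox{at least two states lie in $I$.}
\label{between}
\end{equation}
Together, Eqs.~(\ref{above}) and (\ref{between}) show that $m$ sufficiently
deep dips require at least $2m$ new vector bosons, provided no squared mass
is within $\omega$ of a running point. Two lie between each pair of adjacent
dips and two lie above the last. This is the best possible count, since a
tower truncated to $m$ levels has $2m$ neutral states and $m$ zeros.

\section*{SM KK States on Resonance}

Finally we return to the peak, and ask whether polarization is needed to see
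that it is double. For exactly degenerate states at $s=M^2$ the width matrix
is $\Sigma=sZ^\dagger Z/24\pi$, where the rows of $Z$ are the effective
couplings to all of the decay channels. The resonant amplitude is then
\begin{equation}
\A=-24\pi i\,P\,,\qquad P=Z(Z^\dagger Z)^{-1}Z^\dagger\,.
\end{equation}
As usual, unitarity makes $P$ a projector. Let
$\hat\sigma=s\sigma/12\pi$, and let $P_{LL},P_{LR},P_{RR}$ be the entries of
the muon block of $P$. With $e$-$\mu$ universality and $P^2=P$ we have
\begin{equation}
\hat\sigma_{tot}=P_{LL}+P_{RR}\,,\qquad \hat\sigma_e=a+b\,,
\end{equation}
where $a=P_{LL}^2+P_{RR}^2$ and $b=2|P_{LR}|^2$. The leptonic asymmetries are
\begin{equation}
A_{FB}=\frac34\,\frac{a-b}{a+b}\,,\qquad
A_{LR}=\frac43A_{FB}^{pol}=\frac{P_{LL}^2-P_{RR}^2}{a+b}\,.
\end{equation}
Using $(P_{LL}^2-P_{RR}^2)^2=\hat\sigma_{tot}^2(2a-\hat\sigma_{tot}^2)$ we
arrive at the identity
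\begin{equation}
A_{FB}-A_{LR}A_{FB}^{pol}=(\N-1)\left(\frac34\N-A_{FB}\right),\qquad
\N=\frac{\hat\sigma_{tot}^2}{\hat\sigma_e}\,.
\label{ident}
\end{equation}
The left side is the leptonic test of Ref.~\cite{rizzo}. The right side
contains only unpolarized quantities. Moreover
$\N-1=2(P_{LL}P_{RR}-|P_{LR}|^2)/\hat\sigma_e$, which vanishes for one state
and is positive for the KK pair with any finite widths.

In general $\hat\sigma_{tot}$ must include the invisible decays, but if the
KK states decay only to SM fermions the visible rate is enough. Three
generations have $\sum T_3^2=6$, $\sum Y^2=10$ and $\sum T_3Y=0$, so that
\begin{equation}
P_{fi}=\frac{T_3^fT_3^i}{6}+\frac{Y^fY^i}{10}\,.
\end{equation}
This also follows from Eq.~(\ref{dyson}) as $\rho\to\infty$, with
$\Pi=i\,{\rm diag}(6g^2,10g'^2)/24\pi$, so it already includes SM exchange and
the rest of the tower. We find $\hat\sigma_{tot}=1/6$,
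$\hat\sigma_e=7/360$ and $\N=10/7$, independently of the gauge couplings.
Removing the neutrino contribution of $1/120$ leaves
$\hat\sigma_\vis=\hat\sigma_\had+\hat\sigma_\tau+2\hat\sigma_e=19/120$, where
the electron rate stands in for that of the muon.

For a single $e$-$\mu$ universal $Z'$, the width is at least the visible
width, so $|p|\sum_\vis|z_f|^2\leq24\pi$. This gives
$\|D_\vis\|^2\leq24\pi\|D_e\|$. Adding SM exchange with the triangle
inequality, we find for $\hat\sigma_\vis\geq\hat\sigma_\vis^{SM}$ that
\begin{equation}
\left(\sqrt{\hat\sigma_\vis}-\sqrt{\hat\sigma_\vis^{SM}}\right)^2\leq
\sqrt{\hat\sigma_e}+\sqrt{\hat\sigma_e^{SM}}\,.
\end{equation}
Here $\sqrt{\hat\sigma^{SM}}$ is 0.0088 for the visible rate and 0.0028 for
electrons. The KK peak gives 0.151 on the left and 0.142 on the right. A
single resonance analysis of the kind used at LEP~\cite{lep} would therefore
return a {\it negative} invisible width. This margin is much smaller than
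that at the dip, and it can be erased by exotic invisible decays or altered
by radiative corrections.

\section*{Conclusions}

Polarized beams and on-peak running are not both required, nor is either one,
to separate the KK excitations of the $\gamma$ and $Z$ from a $Z'$. Within the
approximations stated above we have shown that:

\begin{itemize}

\item No single $Z'$ can reduce the $e^+e^-$, hadronic or Drell-Yan rate below
$10\%$, $26\%$ or $18\%$ of its SM value, respectively.

\item KK towers coupled to fermions on a common wall violate these bounds
below the first resonance, for any compactification shared by $W_3$ and $B$.
Self-energies on that wall do not fill in the zero, and other widths are
bounded by Eq.~(\ref{width}). For $S^1/Z_2$ the test extends to
$M_1\simeq2.7\sqrt s$.

\item Two counts below threshold bound the lightest mass to within $10\%$. If
that mass is known, they exclude every model with only one mass level.

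\item Observing $m$ deep dips establishes at least $2m$ new vector bosons, two
of which are too heavy to have been produced.

\item On a degenerate peak, the polarized leptonic test of Ref.~\cite{rizzo}
is fixed by unpolarized data through Eq.~(\ref{ident}).

\item None of this proves that the tower is infinite. No measurement of finite
energy and precision can do so, since truncating the tower at a high enough
level changes the amplitudes arbitrarily little.

\end{itemize}

A muon collider can thus obtain strong evidence for KK towers by counting
events at the energies where the cross section disappears.

\begin{thebibliography}{99}

\bibitem{old} I. Antoniadis, Phys. Lett. {\bf B246}, 377 (1990);
I. Antoniadis, K. Benakli and M. Quir\'os, Phys. Lett. {\bf B331}, 313 (1994)
and hep-ph/9905311.

\bibitem{rizzo} T.G. Rizzo, {\it Kaluza-Klein Physics at Muon Colliders},
SLAC-PUB-8297, hep-ph/9911229.

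\bibitem{kktest} T.G. Rizzo, Phys. Rev. {\bf D61}, 055005 (2000),
hep-ph/9909232.

\bibitem{amm} E. Accomando, K. Mimasu and S. Moretti, arXiv:1304.4494.

\bibitem{cdd} G. Cacciapaglia, A. Deandrea and S. De Curtis, arXiv:0906.3417.

\bibitem{gsz} Y. Grossman, Z. Surujon and J. Zupan, arXiv:1301.0328.

\bibitem{kor} K. Korshynska {\it et al.}, arXiv:2402.18460.

\bibitem{bhatt} V. Bhatt, I.M. Lewis, K. Mekala and J. Reuter,
arXiv:2612.31015.

\bibitem{lhclc} T.G. Rizzo, hep-ph/0305077; see also arXiv:0904.2534.

\bibitem{bella} G. Bella, E. Etzion, N. Hod, Y. Oz, Y. Silver and M. Sutton,
arXiv:1004.2432.

\bibitem{multi} E. Accomando {\it et al.}, arXiv:1602.05438.

\bibitem{accom} E. Accomando {\it et al.}, arXiv:1304.6700.

\bibitem{ey} C. Eckart and G. Young, Psychometrika {\bf 1}, 211 (1936).

\bibitem{ctw} M. Carena, T.M.P. Tait and C.E.M. Wagner, Acta Phys. Polon.
{\bf B33}, 2355 (2002), hep-ph/0207056.

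\bibitem{as} N. Arkani-Hamed and M. Schmaltz, Phys. Rev. {\bf D61}, 033005
(2000).

\bibitem{lep} The ALEPH, DELPHI, L3, OPAL and SLD Collaborations, Phys. Rep.
{\bf 427}, 257 (2006).

\end{thebibliography}

\end{document}
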